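\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, mathtools, hyperref}
\usepackage{microtype, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Stab}{Stab}

\title{A bound for set pair systems with few intersection sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By Bollob\'as' theorem, a system $\{(A_i,B_i)\}_{i=1}^m$ of pairs of $n$-sets, in which $A_i$ and $B_j$ are disjoint exactly when $i=j$, has at most $\binom{2n}{n}$ members. Holzman suggested, and King, Magnan and Palmer recently proved, that this bound drops exponentially if $|A_i\cap B_j|=1$ for all $i\ne j$. We show that a bound on the number of distinct intersection sizes is enough for such a drop. If $|A_i\cap B_j|$ takes at most $s$ values for $i \ne j$, then $m\le (4-\eps_s)^n$, where $\eps_s>0$ depends neither on these values nor on the ground set.
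\end{abstract}

\section{Introduction} \label{sec:introduction}

Let $\{(A_i,B_i)\}_{i=1}^m$ be a collection of pairs of finite sets. It is called a \emph{cross intersecting} set pair system when
\begin{align*}
A_i\cap B_i&=\emptyset \quad\text{for all } i,\\
A_i\cap B_j&\ne\emptyset \quad\text{for all } i\ne j.
\end{align*}
We refer to the numbers $|A_i\cap B_j|$, $i\ne j$, as its \emph{intersection sizes}. Bollob\'as~\cite{B} proved that $m\le\binom{a+b}{a}$ if $|A_i|\le a$ and $|B_i|\le b$ for all $i$. Equality is attained by the partitions of an $(a+b)$-set into parts of sizes $a$ and $b$. The bound does not involve the ground set, which accounts for many of its applications; see~\cite{T94}.

For sets of varying sizes, the following companion inequality of Tuza is convenient. With $p=\frac{a}{a+b}$, it gives the bound of Bollob\'as up to a factor of at most $a+b+1$.

\begin{theorem}[\cite{T87}] \label{thm:tuza}
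Every cross intersecting set pair system satisfies, for $0<p<1$,
\[ \sum_{i=1}^m p^{|A_i|}(1-p)^{|B_i|}\le 1. \]
\end{theorem}

F\"uredi, Gy\'arf\'as and Kir\'aly~\cite{FGK} posed the general problem of bounding $m$ when the intersection sizes must belong to a prescribed set. They concentrated on \emph{$1$-cross intersecting} systems, whose only intersection size is $1$. For $a=b=n$ even they constructed such systems with $m=5^{n/2}$, and they conjectured that $m=o\bigl(\binom{2n}{n}\bigr)$. Holzman~\cite{Ho} gained a factor of $\frac{29}{30}$ over the bound of Bollob\'as for $a,b \ge 2$, and suggested that $m\le C^n$ for some $C<4$. Kostochka, McCourt and Nahvi~\cite{KMN} lowered the factor to $\frac56$. Both conjectures were then settled by King, Magnan and Palmer.

\begin{theorem}[\cite{KMP}] \label{thm:kmp}
A $1$-cross intersecting set pair system with $|A_i|\le a$ and $|B_i|\le b$ for all $i$ has size $m\le e^{\sqrt{ab}}$.
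\end{theorem}

The proof is a rank argument, which starts from the fact that the matrix $(|A_i\cap B_j|)$ is known exactly. This is no longer so when several intersection sizes are allowed. The usual tools in that situation are of Ray-Chaudhuri--Wilson type~\cite{RW}, but they bound $m$ by a polynomial in the size of the ground set, and here the ground set may be larger than $m$.

Our main result is a power improvement of Theorem~\ref{thm:tuza} for every bounded number of intersection sizes. The sizes may be arbitrarily large, and need only be prescribed up to a small relative error.

\begin{theorem} \label{thm:main}
For every positive integer $s$ and every $0<p_0\le\frac12$ there is $\eps>0$ with the following property. Let $\{(A_i,B_i)\}_{i=1}^m$ be a cross intersecting set pair system with at most $s$ distinct intersection sizes or, more generally, one whose intersection sizes are covered by $s$ intervals of the form $[\ell,(1+\eps)\ell]$. Then for $p_0\le p\le 1-p_0$,
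\[ \sum_{i=1}^m \Bigl(p^{|A_i|}(1-p)^{|B_i|}\Bigr)^{1-\eps}\le 1. \]
\end{theorem}

Taking $p=\frac12$ or $p=\frac{a}{a+b}$, we get the following.

\begin{corollary} \label{cor:size}
For every $s$ there is $C_s<4$ such that a cross intersecting set pair system with at most $s$ distinct intersection sizes, and with $|A_i|,|B_i|\le n$ for all $i$, has size $m\le C_s^{\,n}$. If instead $|A_i|\le a$ and $|B_i|\le b$, where $a,b\ge p_0(a+b)$, then $m\le\bigl((a+b+1)\binom{a+b}{a}\bigr)^{1-\eps}$ with $\eps=\eps(s,p_0)>0$.
\end{corollary}

Thus in any sequence of systems of size $(4-o(1))^n$, the number of intersection sizes tends to infinity. Our proof passes to a limit and gives no numerical value of $\eps$. In particular, it does not improve the constant in Theorem~\ref{thm:kmp}, and the exact growth rate of $1$-cross intersecting systems remains undetermined.

The constant $C_s$ must tend to $4$ with $s$. To see this, let $k$ be even, and consider tuples $x=(x^0,\dots,x^s)$ of binary strings of length $k$, each having $k/2$ ones. Put
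\[ A_x=\{(t,u):\ u1\text{ is a prefix of }x^t\},\qquad B_x=\{(t,u):\ u0\text{ is a prefix of }x^t\}. \]
Reading strings as integers, we see that $|A_x\cap B_y|$ is the number of $t$ with $x^t>y^t$. The tuples with the most common value of $\sum_t x^t$ therefore form a cross intersecting system with intersection sizes in $\{1,\dots,s\}$. It has $n=(s+1)k/2$ and $m\ge 2^{sk-o(k)}$, so $C_s\ge 4^{s/(s+1)}$. It would be interesting to know whether $4-C_s$ can be taken of order $1/s$.

We close this section with the graph version of the result, using the correspondence noted in~\cite{FGK}. Let $B_{2m}$ be the bipartite graph with vertices $x_1,\dots,x_m,y_1,\dots,y_m$ and edges $x_iy_j$ for $i\ne j$. A \emph{biclique cover} is a family of complete bipartite subgraphs which together contain all the edges. The \emph{multiplicity} of an edge is the number of bicliques containing it, and the \emph{weight} of the cover is the sum of the orders of its bicliques. By Theorem~\ref{thm:tuza} and the extremal example of Bollob\'as, the least weight of a cover of $B_{2m}$ is $(1+o(1))m\log_2m$. Let $A_i$ and $B_i$ consist of the bicliques containing $x_i$ and $y_i$, respectively. Theorem~\ref{thm:main} with $p=\frac12$ and Jensen's inequality give the following.

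\begin{corollary} \label{cor:graph}
For every $s$ there is $\eps>0$ such that every biclique cover of $B_{2m}$ with at most $s$ distinct edge multiplicities has weight at least $(1+\eps)m\log_2 m$.
\end{corollary}

\section{Proof} \label{sec:proof}

We first set up the notation and establish two lemmas. Fix $s$ and $p_0$. The letter $C$ stands for positive constants that depend only on them, and may change from line to line. We assume that $\eps$ is small in terms of $p_0$. Let $p_0\le p\le 1-p_0$ and $q=1-p$.

Logarithms are natural, and all random variables take finitely many values. We write $\HH$, $\II$ and $\DD$ for entropy, mutual information and relative entropy, and $h$ for the binary entropy function. We use Pinsker's inequality, by which the relative entropy of a $t$-coin with respect to a $p$-coin is at least $2(t-p)^2$, and the Hellinger bound $\sum_a(\sqrt{P(a)}-\sqrt{P'(a)})^2\le\DD(P\|P')$.

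Let $\pi$ be the distribution on $\{q,-p\}$ with mean zero, so that $\pi(q)=p$. Two known facts about its powers will be needed.
\begin{itemize}
\item \emph{Marton's inequality}~\cite{Ma}. Any distribution $P$ on $\{q,-p\}^R$ can be coupled with $\pi^R$ so that the expected Hamming distance is at most $\sqrt{|R|\,\DD(P\|\pi^R)/2}$.
\item \emph{Hypercontractivity}~\cite[Chapter 10]{O}. Let $X\sim\pi^W$, and let $W'$ contain each element of $W$ independently with probability $\rho<1$. Put $\Stab_\rho(f)=\E\bigl[\E(f(X)\mid W',X_{W'})^2\bigr]$. Then $\Stab_\rho(f)\le\|f\|_t^2$ for some $t\in(1,2)$ depending only on $\rho$ and $p_0$. By H\"older's inequality, there is $\gamma=\gamma(\rho,p_0)\in(0,1)$ such that
\begin{equation} \label{eq:hyper}
\Stab_\rho(f)\le(\E|f|)^{2\gamma}(\E f^2)^{1-\gamma}.
\end{equation}
\end{itemize}

Consider a system $\{(A_i,B_i)\}_{i\in I}$ satisfying the assumptions of Theorem~\ref{thm:main}. Put $S_i=A_i\cup B_i$ and $c(i,j)=|A_i\cap B_j|$. For a set $U$ of elements let
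\[ \omega_i(U)=|A_i\cap U|\log\tfrac1p+|B_i\cap U|\log\tfrac1q. \]
Let $w_v(i)$ be $q$ if $v\in A_i$, $-p$ if $v\in B_i$, and $0$ otherwise. Let $\chi_v(i)$ be the indicator of $v\in S_i$. For a random index $i$ we write
\[ x_v=\Prob(v\in A_i),\quad y_v=\Prob(v\in B_i),\quad r_v=x_v+y_v,\quad d_v=\E w_v=qx_v-py_v,\quad z_v=(qx_v,py_v). \]
A superscript denotes conditioning; for example, $x_v^T=\Prob(v\in A_i\mid T)$. We let $\|z\|_U^2=\sum_{v\in U}|z_v|^2$.

A \emph{state} is a pair $(\nu,U)$, where $\nu$ is a distribution on $I$, and $U$ is a subset of the ground set containing $A_i\cap B_j$ for all $i,j$ in the support of $\nu$. With $i\sim\nu$, define
\begin{align}
Q(\nu,U)&=\|z\|_U^2=\sum_{v\in U}\bigl(2pq\,x_vy_v+d_v^2\bigr), \label{eq:Q}\\
F(\nu,U)&=\HH(\nu)-(1-\eps)\E\,\omega_i(U)+Q(\nu,U). \notag
\end{align}
Note that $\sum_{v \in U} x_vy_v$ is the mean of $c(i,j)$ for independent $i,j\sim\nu$. By compactness, $F$ attains a maximum $F_{\max}$ over all states. The \emph{deficit} of a state is $\Delta=F_{\max}-F\ge0$.

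The first lemma limits the effect of conditioning on a state. The random marking in its proof goes back to Hansel~\cite{Ha}, and in entropy form to Pippenger~\cite{P}.

\begin{lemma} \label{lem:conditioning}
Let $(\nu,U)$ be a state, let $i\sim\nu$, and let $T$ be any random variable. Then
\begin{equation} \label{eq:move}
\E\|z^T-z\|_U^2\le\II(i;T)+\Delta.
\end{equation}
Moreover, for every $R\subseteq U$ (omitting terms with $r_v^T=0$),
\begin{equation} \label{eq:bias}
\E\sum_{v\in R}\frac{(d_v^T)^2}{r_v^T}\le\II(i;T)+\Delta+Q+C\eps\sum_{v\in R}r_v.
\end{equation}
\end{lemma}

\begin{proof}
The mean of $F(\nu^T,U)$ is $F(\nu,U)-\II(i;T)+\E\|z^T-z\|_U^2$, and it is at most $F_{\max}$. This is~\eqref{eq:move}.

For $v\in R\cap S_i$ let $X_v=w_v(i)$. For the other $v\in R$, independently, let $X_v$ be $q$ with probability $x_v^T/r_v^T$ and $-p$ otherwise (if $r_v^T=0$, take $X_v=q$). Given $T$, the entropy of $X_v$ is $h(x_v^T/r_v^T)$, and hence
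\[ \II(i;X\mid T)\le\E\sum_{v\in R}r_v^T\,h(x_v^T/r_v^T)\le\E\,\omega_i(R)-2\E\sum_{v\in R}\frac{(d_v^T)^2}{r_v^T}. \]
The second step is Pinsker's inequality, together with $x_v/r_v-p=d_v/r_v$. Now $(\nu^{T,X},U\setminus R)$ is a state. The mean of its $F$-value is at least
\[ F(\nu,U)-\II(i;T)-\II(i;X\mid T)+(1-\eps)\E\,\omega_i(R)-Q, \]
and at most $F(\nu,U)+\Delta$. This gives~\eqref{eq:bias}.
\end{proof}

The second lemma says that rare elements contribute little to $Q$; otherwise there would be intersection sizes of many orders of magnitude. In the proof we reduce correlations by conditioning on random coordinates, as in the pinning lemma of~\cite{Mo,RT}.

\begin{lemma} \label{lem:rare}
For every state $(\nu,U)$ and every $0<\theta<1$,
\[ \sum_{v\in U}\min(r_v,\theta)^2\le C\sqrt\theta\,(Q+\Delta+1). \]
\end{lemma}

\begin{proof}
Put $N=Q+\Delta+1$. For $0<\rho<1$ let $R=\{v\in U:\ r_v\ge\rho\}$, $M(\rho)=\sum_{v\in R}r_v$ and $t=1+\log(1/\rho)$. We will show that
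\begin{equation} \label{eq:mass}
M(\rho)\le(Ct)^CN.
\end{equation}
Then $M(\rho)\le C\rho^{-1/2}N$. The lemma follows, as its left-hand side is at most $\theta M(\theta)+\sum_{k\ge0}2^{-k}\theta M(2^{-k-1}\theta)$.

Let $b=|R|>0$ and $M=M(\rho)\ge\rho b$. The indices with $|S_i\cap R|\ge M/2$ contribute at least half of $M=\E|S_i\cap R|$. They fall into at most $Ct$ classes of the form $n_0\le|S_i\cap R|<2n_0$, with $n_0\ge M/2$. So some class has probability $\kappa$ with $\kappa n_0\ge M/(Ct)$. Let $Q',\Delta',N'$ refer to $\nu$ conditioned on this class. Conditioning on the indicator of the class lowers $F$ by at most $\log2$ on average, so $\kappa\Delta'\le\Delta+\log2$. By~\eqref{eq:move}, $\kappa Q'\le Q+\Delta+\log2$. Hence $\kappa N'\le3N$, and it suffices to prove that $n_0\le(Ct)^CN'$. For the rest of the proof, $i$ has the conditioned distribution. Put $\sigma=\E|S_i\cap R|/b$, so that $\sigma\ge n_0/b\ge\rho/2$.

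Order $R$ uniformly at random, independently of $i$, and let $w_1,\dots,w_b$ be the values $w_v(i)$ in this order. Let $h_l$ be the entropy of $w_{l+1}$ given the order and $w_1,\dots,w_l$. By symmetry $h_l$ is non-increasing in $l$, and $h_0\le h(\sigma)+\sigma\log2\le Ct\sigma$. Put $\eta=p_0/8$, and fix a positive integer $J\le Ct$ with $h_0/J\le\eta^2\sigma$. Let $k$ be any integer for which $n=k\sigma$ satisfies
\begin{equation} \label{eq:range}
N'\le n\le\frac{n_0}{C_1t^2},
\end{equation}
where $C_1$ is a large constant. Then $Jk\le b/2$, and there is $0\le a<J$ with $h_{ak}-h_{(a+1)k}\le\eta^2\sigma$. Call the positions $ak+1,\dots,(a+1)k$ the \emph{block}. Let $T$ consist of the order and $w_1,\dots,w_{ak}$, and let $T'$ consist of $T$ and the values in the block. Then
\[ \II(i;T)\le\II(i;T')\le Jkh_0\le Ct^2n. \]

As $C_1$ is large and $\eps$ is small, the right-hand side of~\eqref{eq:bias} is at most $\eta^2b\sigma$. By Cauchy--Schwarz, $\E\sum_{v\in R}|d_v^T|\le\eta b\sigma$. Let $v$ be the element at a position $l$ of the block. Given the first $ak$ elements and their values, $v$ is uniform among at least $b/2$ elements. Thus $\E|d_v^T|\le2\eta\sigma$, while $\E r_v^T=\sigma$. Since $x_v=pr_v+d_v$ and $y_v=qr_v-d_v$, we get
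\[ \E\min(x_v^T,y_v^T)\ge(p_0-2\eta)\sigma. \]
Let $x_v^*,y_v^*$ be the corresponding probabilities given the order and $w_1,\dots,w_{l-1}$. We have $\II(w_l;w_1,\dots,w_{l-1}\mid T)=h_{ak}-h_{l-1}\le\eta^2\sigma$. So the Hellinger bound and Cauchy--Schwarz give
\[ \E\bigl(|x_v^*-x_v^T|+|y_v^*-y_v^T|\bigr)\le\sqrt{\eta^2\sigma\cdot4\sigma}=2\eta\sigma. \]

Now generate two indices $i,j$ with a common value of $T$. Go through the block, drawing each value for each index from its conditional distribution given the earlier values of that index. Couple the two draws so that $v\in A_i\cap B_j$ is as likely as possible. Finally, choose $i$ and $j$ independently given their respective values of $T'$. By the last two displays, each position of the block yields an element of $A_i\cap B_j$ with probability at least $(p_0-4\eta)\sigma=p_0\sigma/2$. So the number of such elements has mean at least $p_0n/2$.

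This number is at most the number of elements of $S_i$ in the block. Given $i$, the latter is hypergeometric with mean at most $2n$, so its second moment is at most $6n^2$. By the Paley--Zygmund inequality, $c(i,j)\ge p_0n/4$ with probability at least $p_0^2/96$. On the other hand, \eqref{eq:move} gives
\[ \E\,c(i,j)\le C\,\E\|z^{T'}\|_U^2\le C\bigl(N'+\II(i;T')\bigr)\le Ct^2n. \]
By Markov's inequality, the system has an intersection size in $[p_0n/4,\,Ct^2n]$.

This holds for every multiple $n$ of $\sigma\le1$ in the range~\eqref{eq:range}. If $n_0/N'>(Ct)^C$ with $C$ large enough, we obtain $s+1$ intersection sizes, each more than twice the preceding one. They cannot be covered by $s$ intervals $[\ell,(1+\eps)\ell]$. This proves~\eqref{eq:mass}.
\end{proof}

We turn to the theorem itself. Whereas~\cite{Ho} studies a counterexample with the smallest ground set, we study a state that maximizes $F$. If its value of $Q$ is bounded, we find $i \ne j$ with $A_i\cap B_j=\emptyset$. If it is large, then $c(i,j)$ is concentrated. The gaps between intersection sizes prevent $c(i,j)$ from decreasing when common information about $i$ and $j$ is revealed in small portions. This forces enough randomness on the system to let us couple $i$ and $j$ so that $c(i,j)$ exceeds $c(j,i)$ by a small proportion, which the gaps also forbid.

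\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for $s$ and $p_0$. Then there is a sequence of counterexamples, each with its own $p$, along which $\eps\to0$. Asymptotic notation refers to this sequence. In each system choose a state $(\mu,V)$ with $F(\mu,V)=F_{\max}$, and put $K=Q(\mu,V)$. After passing to a subsequence, we are in one of two cases.

\paragraph{Case 1.} $K$ is bounded.

For $J\subseteq I$ and a set $U$ containing all $A_i\cap B_j$ with $i,j\in J$, let
\[ \Sigma(J,U)=\sum_{i\in J}e^{-(1-\eps)\omega_i(U)}. \]
The maximum of $\HH(\nu)-(1-\eps)\E\,\omega_i(U)$ over distributions $\nu$ on $J$ is $\log\Sigma(J,U)$. It is attained by the distribution proportional to the summands, which we call the \emph{Gibbs distribution} of $(J,U)$.

Choose $(J,U)$ with $\Sigma=\Sigma(J,U)$ largest, and let $\nu$ be its Gibbs distribution. As the system is a counterexample, $\Sigma>1$, and so $|J|\ge2$. For $i\in J$, both $A_i$ and $B_i$ therefore meet $U$, and $\nu(i)\le(pq)^{1-\eps}<\frac12$. Also $F_{\max}\le\log\Sigma+K$. It follows that whenever $\Sigma(J',U')\ge\Sigma/2$, the state given by the Gibbs distribution of $(J',U')$ satisfies
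\begin{equation} \label{eq:gibbs}
Q+\Delta\le K+\log2.
\end{equation}

Fix a small $\theta>0$, and let $H=\{v\in U:\ r_v\ge\theta\}$, with $r_v$ taken under $\nu$. By~\eqref{eq:gibbs}, $|H|$ is bounded. Draw $X\sim\pi^H$, and let $J_X$ consist of the $i\in J$ with $w_v(i)=X_v$ for all $v\in S_i\cap H$. The random variable $\Sigma(J_X,U\setminus H)$ never exceeds $\Sigma$, and its mean is
\[ \sum_{i\in J}e^{-(1-\eps)\omega_i(U)}e^{-\eps\omega_i(H)}=(1-o(1))\Sigma. \]
The outcome $X=(q,\dots,q)$ has probability bounded away from zero. Hence $J'=\{j\in J:\ B_j\cap H=\emptyset\}$ eventually satisfies $\Sigma(J',U\setminus H)\ge\Sigma/2$.

Let $i\sim\nu$, and independently let $j$ have the Gibbs distribution of $(J',U\setminus H)$. By Lemma~\ref{lem:rare} and~\eqref{eq:gibbs},
\[ \E\,c(i,j)\le\Bigl(\sum_{v\in U\setminus H}r_v^2\Bigr)^{1/2}\Bigl(\sum_{v\in U\setminus H}\Prob(v\in B_j)^2\Bigr)^{1/2}\le C\theta^{1/4}(K+2). \]
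This is less than $\frac12$ if $\theta$ is small. But $\E\,c(i,j)\ge\Prob(i\ne j)>\frac12$, so Case~1 cannot occur.

\paragraph{Case 2.} $K\to\infty$.

From now on every random index has distribution $\mu$, and elements outside $V$ are ignored. Let $c_0=\sum_vx_vy_v\le CK$. We may assume that $c_0/K$ converges, and that for each of the $s$ intervals, $\ell/K$ converges in $[0,\infty]$. Let $\Lambda$ consist of $0$ and the finite limits of these $s$ ratios. Fix $0<g\le1$ such that distinct members of $\Lambda$ differ by at least $g$. Every random pair $(i,j)$ with $\E\,c(i,j)=O(K)$ satisfies
\begin{equation} \label{eq:gap}
\operatorname{dist}\bigl(c(i,j)/K,\Lambda\bigr)\to0\quad\text{in probability.}
\end{equation}
In relations between random variables, $o(K)$ stands for a random variable whose absolute value has mean $o(K)$.

An \emph{observation} of $i$ is a random variable $Y$ that determines a \emph{marked set} $Z\subseteq V$ and \emph{marks} $X_v\in\{q,-p\}$ for $v\in Z$, subject to two conditions. First, $|Z|/K$ is bounded by a constant. Second, the set of errors
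\[ M=\{v\in Z\cap S_i:\ w_v(i)\ne X_v\} \]
has size $o(K)$. By subadditivity and concavity of entropy, these conditions imply $\HH(M\mid Y)=o(K)$. We write
\[ Q^Y=\|z^Y\|^2_{V\setminus Z},\qquad c^Y=\sum_{v\notin Z}x_v^Yy_v^Y,\qquad e(Y)=\E\,\omega_i(Z)-\II(i;Y). \]
The pair $(\mu^{Y,M},V\setminus Z)$ is a state. The mean of its deficit is
\begin{equation} \label{eq:deficit}
\II(i;Y,M)-(1-\eps)\E\,\omega_i(Z)+K-\E Q^{Y,M}=K-e(Y)-\E Q^{Y,M}+o(K).
\end{equation}
Deficits are nonnegative, and $\E Q^{Y,M}\ge\E Q^Y$ by convexity. So every observation satisfies
\begin{equation} \label{eq:basic}
e(Y)+\E Q^Y\le K+o(K).
\end{equation}

Call an observation \emph{good} if
\[ e(Y)\ge-o(K),\qquad Q^Y=K+o(K),\qquad c^Y=c_0+o(K). \]
The trivial observation, with $Y$ constant and $Z=\emptyset$, is good. A good observation remains good when we append to it a variable that is independent of $i$ given $Y$.

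Let $Y$ be good. By~\eqref{eq:basic}, $e(Y)=o(K)$. For any random variable $T$, applying~\eqref{eq:basic} to $(Y,T)$ with the same marks gives
\begin{equation} \label{eq:stable}
\E\|z^{Y,T}-z^Y\|_{V\setminus Z}^2\le\II(i;T\mid Y)+o(K).
\end{equation}
In particular, $\|z^{Y,M}-z^Y\|^2_{V\setminus Z}=o(K)$. So $Q^{Y,M}=K+o(K)$, and by~\eqref{eq:deficit} the deficit of $(\mu^{Y,M},V\setminus Z)$ is $o(K)$. For a constant $0<\theta<1$ let
\[ H_\theta(Y)=\{v\notin Z:\ r_v^Y\ge\theta\}, \]
except that $H_\theta(Y)=\emptyset$ when $Q^Y>2K$. Applying Lemma~\ref{lem:rare} to $(\mu^{Y,M},V\setminus Z)$, and then the triangle inequality, we obtain
\begin{equation} \label{eq:heavy}
|H_\theta(Y)|\le CK/\theta^2,\qquad\sum_{v\notin Z\cup H_\theta(Y)}(r_v^Y)^2\le C\sqrt\theta\,K+o(K).
\end{equation}
(When $Q^Y>2K$, the sum is at most $C|Q^Y-K|$, which is absorbed in $o(K)$.) The constants $C$ here do not depend on $Y$.

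\begin{claim} \label{cl:nodrop}
There is a constant $\lambda>0$ with the following property. Let $Y$ be good, and let $T$ take at most $2^{\lambda K}$ values for each value of $Y$. If $i,j$ are conditionally independent copies of the index given $(Y,T)$, then $c(i,j)\ge c_0-o(K)$.
\end{claim}

\begin{proof}
We first show that for every $\eta>0$, if $\lambda$ is small in terms of $\eta$, then
\begin{equation} \label{eq:tail}
\Prob\bigl(c(i,j)<c_0-\eta K\bigr)\to0.
\end{equation}
Let $H=H_\theta(Y)$, and let $\EE$ be the event that $|A_i\cap B_j\cap H|<c_0-\eta K$. Put $\kappa=\Prob(\EE)$. Let $T_1$ equal $(T,j)$ on $\EE$, and a dummy symbol elsewhere. Since $\II(i;j\mid Y,T)=0$,
\[ \II(i;T_1\mid Y)\le\log2+\kappa\,\HH(T\mid Y,\EE)+\II(i;j\mid Y,T,\one_\EE)\le\kappa\lambda K+2\log2. \]
By~\eqref{eq:stable}, \eqref{eq:heavy} and Cauchy--Schwarz,
\[ \E\bigl[\one_\EE|A_i\cap B_j\cap H|\bigr]=\E\Bigl[\one_\EE\sum_{v\in H\cap B_j}x_v^{Y,T_1}\Bigr]\ge\E\Bigl[\one_\EE\sum_{v\in H\cap B_j}x_v^Y\Bigr]-\frac{C\kappa\sqrt\lambda}{\theta}K-o(K). \]
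Next apply~\eqref{eq:stable} to the index $j$ and the variable $\one_\EE$. It shows that the last expectation is
\[ \E\Bigl[\one_\EE\sum_{v\in H}x_v^Yy_v^Y\Bigr]+o(K)\ge\kappa\bigl(c_0-C\sqrt\theta\,K\bigr)-o(K). \]
Comparing this with the definition of $\EE$, we get $\kappa\,(\eta-C\sqrt\theta-C\sqrt\lambda/\theta)\le o(1)$. Choosing $\theta$ and then $\lambda$ small proves~\eqref{eq:tail}.

When $Y$ and $T$ are trivial, \eqref{eq:tail} holds for every $\eta$, and $\E\,c(i,j)=c_0$. So in this case $c(i,j)=c_0+o(K)$, and \eqref{eq:gap} shows that $\lim c_0/K\in\Lambda$. Now take the $\lambda$ that corresponds to $\eta=g/2$. For general $Y$ and $T$ we have $\E\,c(i,j)\le\E|Z|+C\,\E Q^{Y,T}=O(K)$. The claim follows from~\eqref{eq:gap} and~\eqref{eq:tail}.
\end{proof}

The next claim allows us to extend a good observation by marks that have exactly a product distribution. Put $K'=K/(2p^2q^2)$.

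\begin{claim} \label{cl:extend}
Let $Y$ be good. Then
\begin{equation} \label{eq:balance}
\sum_{v\notin Z}(d_v^Y)^2=o(K),\qquad\sum_{v\notin Z}(r_v^Y)^2=K'+o(K).
\end{equation}
Further, let $R\subseteq V\setminus Z$ be determined by $Y$, with $|R|/K$ bounded by a constant. Then there are marks $X_R$, with distribution $\pi^R$ given $Y$, such that $(Y,R',X_{R'})$ is a good observation with marked set $Z\cup R'$, for every random $R'\subseteq R$ that is independent of $(i,X_R)$ given $Y$.
\end{claim}

\begin{proof}
Let $X_v^\circ=w_v(i)$ for $v\in S_i$, and draw the remaining $X_v^\circ$ independently from $\pi$. Given $i$ and $Y$, the relative entropy of $X_R^\circ$ with respect to $\pi^R$ is $\omega_i(R)$. Writing $P^Y$ for the distribution of $X_R^\circ$ given $Y$, we therefore have
\begin{equation} \label{eq:gain}
e(Y,X_R^\circ)=e(Y)+\E\,\DD(P^Y\|\pi^R).
\end{equation}

First let $R$ be a fixed set with $|R|\le\lambda K$, and consider the observation $Y'=X_R^\circ$. As $\Prob(X_v^\circ=q)=p+d_v$, subadditivity of entropy and Pinsker's inequality give $e(Y')\ge2\sum_{v\in R}d_v^2$. By Claim~\ref{cl:nodrop}, $\E c^{Y'}\ge c_0-o(K)$. So~\eqref{eq:Q} and convexity give
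\[ \E Q^{Y'}\ge2pq\,c_0+\sum_{v\notin R}d_v^2-o(K)=K-\sum_{v\in R}d_v^2-o(K). \]
Now~\eqref{eq:basic} yields $\sum_{v\in R}d_v^2=o(K)$. For each $\theta$, boundedly many such sets $R$ cover the elements with $r_v\ge\theta$. By~\eqref{eq:heavy} and $|d_v|\le r_v$, it follows that $\sum_vd_v^2=o(K)$, that is, $K=2pq\,c_0+o(K)$. For a good $Y$ this gives $Q^Y-2pq\,c^Y=o(K)$, which is the first part of~\eqref{eq:balance}. The second part follows, because $z_v=(pqr_v+qd_v,\,pqr_v-pd_v)$.

Let $Y$ and $R$ be as in the claim, and let $X_R$ be any marks that differ from $X_R^\circ$ in $o(K)$ places. We show that the observation $Y'=(Y,X_R)$ is good. By cutting $R$ into boundedly many pieces and adding them one at a time, we may assume that $|R|\le\lambda K$. Since $\HH(X_R\mid Y,X_R^\circ)=o(K)$, equation~\eqref{eq:gain} gives $e(Y')\ge-o(K)$. Let $i,j$ be conditionally independent copies given $Y'$. Each marked element of $A_i\cap B_j$ is an error for $i$ or for $j$. So Claim~\ref{cl:nodrop} gives $c^{Y'}\ge c_0-o(K)$, and
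\[ Q^{Y'}\ge2pq\,c^{Y'}\ge K-o(K). \]
As $\E Q^{Y'}\le K+o(K)$ by~\eqref{eq:basic}, both inequalities are equalities up to $o(K)$. Thus $Y'$ is good.

In particular $(Y,X_R^\circ)$ is good, and so $\E\,\DD(P^Y\|\pi^R)=o(K)$ by~\eqref{eq:gain}. Marton's inequality provides marks $X_R$, with distribution $\pi^R$ given $Y$, that differ from $X_R^\circ$ in $o(K)$ places. To finish, apply the preceding paragraph to the good observation $(Y,R')$ and the marks $X_{R'}$.
\end{proof}

Apply~\eqref{eq:heavy} and~\eqref{eq:balance} to the trivial observation. Since $K'\ge8K$, there is a constant $\theta_0>0$ such that eventually at least $K$ elements have $r_v\ge\theta_0$. Fix a set $W$ of $\lfloor gK/4\rfloor$ of them. By~\eqref{eq:balance}, the contribution of $W$ to $\sum r_v^2$ is taken over by other elements when $W$ is marked. We show that a fixed share of it goes to elements that were not rare before.

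\begin{claim} \label{cl:variance}
There are constants $\theta,a>0$ with the following property. Let $Y$ be good with $Z\cap W=\emptyset$, and let $X_W$ be given by Claim~\ref{cl:extend}. Put $H=H_\theta(Y)\setminus W$ and $f_u=r_u^{Y,X_W}$. Then
\[ \E\sum_{u\in H}\Var(f_u\mid Y)\ge aK-o(K). \]
\end{claim}

\begin{proof}
Given $Y$, regard $f_u$ as a function of $X_W\sim\pi^W$; its mean is $r_u^Y$. Put $\delta=\theta_0^2/2$, and let $W'$ contain each element of $W$ independently with probability $1-\delta$. Apply~\eqref{eq:balance} to $(Y,W',X_{W'})$ and to $Y$. As $\E|W\setminus W'|=\delta|W|$, and $\E(r_v^Y)^2\ge2\delta$ for $v\in W$, we get
\[ \E\sum_{u\notin Z\cup W}\Stab_{1-\delta}(f_u)\ge K'-\delta|W|-o(K),\qquad\E\sum_{u\notin Z\cup W}(r_u^Y)^2\le K'-2\delta|W|+o(K). \]
By~\eqref{eq:hyper}, H\"older's inequality, \eqref{eq:heavy}, and~\eqref{eq:balance} for $(Y,X_W)$,
\[ \E\sum_{u\notin Z\cup W\cup H}\Stab_{1-\delta}(f_u)\le\bigl(C\sqrt\theta\,K+o(K)\bigr)^\gamma\bigl(K'+o(K)\bigr)^{1-\gamma}. \]
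Choose $\theta$ so small that the right-hand side is at most $\delta|W|/2+o(K)$. Then
\[ \E\sum_{u\in H}\bigl(\Stab_{1-\delta}(f_u)-(r_u^Y)^2\bigr)\ge\delta|W|/2-o(K). \]
Each summand is at most $\Var(f_u\mid Y)$, so we may take $a=\delta g/8$.
\end{proof}

We can now construct the coupling. Choose a constant $\beta>0$, small in terms of $\theta$, $a$ and $g$, and then an integer $t_0$, large in terms of $\beta$.

Let $Y_0$ be trivial. For $t<t_0$, obtain $Y_{t+1}$ from $Y_t$ by marking $H_\theta(Y_t)\setminus W$ as in Claim~\ref{cl:extend}. All these observations are good. For each $v\in W$, the sequence $r_v^{Y_t}$ is a martingale with values in $[0,1]$. Hence for some $t<t_0$,
\begin{equation} \label{eq:settled}
\E\sum_{v\in W}\bigl(r_v^{Y_{t+1}}-r_v^{Y_t}\bigr)^2\le K/t_0.
\end{equation}
Passing to a subsequence, we may assume that $t$ is fixed. Write $Y=Y_t$, let $Z$ be its marked set, and put $H=H_\theta(Y)\setminus W$, so that $Y_{t+1}=(Y,X_H)$. Let $X_W$ and $f_u$ be as in Claim~\ref{cl:variance}. Let $R$ contain each element of $H$ independently with probability $\beta$. By Claim~\ref{cl:extend}, both
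\[ Y'=(Y,R,X_R)\qquad\text{and}\qquad Y''=(Y,X_W) \]
are good observations.

We keep the distribution of each of $Y'$ and $Y''$, but give them a new joint distribution. Draw $Y$, and given $Y$ draw $R$ and $X_W$ independently. Go through $H$ in a fixed order. On reaching $u$, let $m_u$ be the conditional mean of $f_u$ given $Y$, the part of $R$ preceding $u$, and the marks drawn so far on that part. If $u\in R$, draw $X_u\in\{q,-p\}$ so that its conditional mean, given everything drawn so far, is
\[ p_0(f_u-m_u). \]
This is possible because $|f_u-m_u|\le1$. Given only $Y$, $R$ and the earlier marks on $R$, the mean of $X_u$ is zero. So $X_R\sim\pi^R$ given $(Y,R)$, as required. Finally, draw $i\sim\mu^{Y'}$ and $j\sim\mu^{Y''}$ independently.

Consider the identity
\[ c(i,j)-c(j,i)=\sum_v\bigl(w_v(i)\chi_v(j)-\chi_v(i)w_v(j)\bigr). \]
An element of $Z$ contributes only if it is an error for $i$ or $j$, so the total contribution of $Z$ is $o(K)$. We also have
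\begin{equation} \label{eq:negligible}
\sum_{v\notin Z\cup R}w_v(i)\chi_v(j)=o(K),\qquad\sum_{v\notin Z\cup W}\chi_v(i)w_v(j)=o(K).
\end{equation}
To prove the first estimate, fix $\theta'>0$ and put $H'=H_{\theta'}(Y')$. The term of $v$ has conditional mean absolute value at most $r_v^{Y'}r_v^{Y''}$. By~\eqref{eq:heavy}, \eqref{eq:balance} and Cauchy--Schwarz, the terms outside $H'$ contribute at most $C(\theta')^{1/4}K+o(K)$ in the mean. Let $T$ consist of $j$ and a bit telling whether the sum over $H'$ is nonnegative. As $i$ and $j$ are independent given $Y'$, we have $\II(i;T\mid Y')\le\log2$. The mean absolute value of the sum over $H'$ is at most $\E\sum_{v\in H'}|d_v^{Y',T}|$. This is $o(K)$ by~\eqref{eq:stable}, \eqref{eq:balance} and $|H'|=O(K)$. Since $\theta'$ is arbitrary, the first estimate follows. The second is proved in the same way, with the roles of $i$ and $j$ exchanged.

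Thus $c(i,j)-c(j,i)=G+o(K)$, where
\[ G=\sum_{u\in R}w_u(i)\chi_u(j)-\sum_{v\in W}\chi_v(i)w_v(j). \]
As $\beta$ is small, $|G|\le|R|+|W|\le gK/2$ with probability tending to $1$. Both $c(i,j)$ and $c(j,i)$ have mean $O(K)$, by~\eqref{eq:balance} and because only $O(K)$ elements are marked. So~\eqref{eq:gap} applies to both, and the choice of $g$ forces $G/K\to0$ in probability. Since $|G|\le|H|+|W|=O(K)$, we conclude that
\begin{equation} \label{eq:zero}
\E G=\E\sum_{u\in R}d_u^{Y'}f_u-\E\sum_{v\in W}r_v^{Y'}d_v^{Y''}=o(K).
\end{equation}

We now estimate the two sums directly. In the original probability space, expand $d_u^{Y,X_H}$, for $u \in H$ and given $Y$, in the orthogonal basis of multilinear monomials in $X_H$:
\[ d_u^{Y,X_H}=d_u^Y+b_uX_u+\psi_u. \]
Here every monomial of $\psi_u$ involves an element other than $u$, and $\E(\psi_u^2\mid Y)\le1$. We have $pq\,b_u=\E(w_uX_u\mid Y)$. Unless $u$ is an error, $w_uX_u=w_u^2=pq\chi_u+(q-p)w_u$. Hence~\eqref{eq:balance} gives $\sum_{u\in H}(|d_u^Y|+|b_u-r_u^Y|)=o(K)$. Passing from $d_u^{Y,X_H}$ to $d_u^{Y'}$ retains just the monomials supported in $R$. Given $u\in R$, each monomial of $\psi_u$ is retained with probability at most $\beta$, so the retained part of $\psi_u$ has mean absolute value at most $\sqrt\beta$. These estimates involve only the distribution of $Y'$, and so in the new coupling
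\begin{equation} \label{eq:linear}
\E\sum_{u\in R}d_u^{Y'}f_u\ge\E\sum_{u\in R}r_u^YX_uf_u-\beta^{3/2}\,\E|H|-o(K).
\end{equation}
By the construction of $X_u$, for $u\in R$ we have
\[ \E(X_uf_u\mid Y,R)=p_0\Bigl(\Var(f_u\mid Y)-\E\bigl((m_u-r_u^Y)^2\mid Y,R\bigr)\Bigr). \]
Given $Y$, the variable $m_u$ is independent of the event $u\in R$. It is also a conditional expectation of $\Prob(u\in S_j\mid Y,R,X_R)$. Apply~\eqref{eq:stable} to the index $j$ and $T=(R,X_R)$, for which $\II(j;T\mid Y)\le\E|R|$. We obtain
\[ \E\sum_{u\in R}(m_u-r_u^Y)^2=\beta\,\E\sum_{u\in H}(m_u-r_u^Y)^2\le C\beta^2\,\E|H|+o(K). \]
Since $r_u^Y\ge\theta$ on $H$, Claim~\ref{cl:variance}, \eqref{eq:heavy} and~\eqref{eq:linear} now give
\[ \E\sum_{u\in R}d_u^{Y'}f_u\ge\bigl(p_0\theta a\beta-C\beta^{3/2}/\theta^2\bigr)K-o(K). \]

For the second sum in~\eqref{eq:zero}, use $\E(d_v^{Y''}\mid Y)=d_v^Y$ to write
\[ \E\sum_{v\in W}r_v^{Y'}d_v^{Y''}=\E\sum_{v\in W}r_v^Yd_v^Y+\E\sum_{v\in W}(r_v^{Y'}-r_v^Y)\,d_v^{Y''}. \]
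The first term on the right is $o(K)$ by~\eqref{eq:balance}. In the original space, $r_v^{Y'}$ is a conditional expectation of $r_v^{Y_{t+1}}$. So by~\eqref{eq:settled} and Cauchy--Schwarz, the second term is at most $K/\sqrt{t_0}$. Altogether,
\[ \E G\ge\Bigl(p_0\theta a\beta-\frac{C\beta^{3/2}}{\theta^2}-\frac1{\sqrt{t_0}}\Bigr)K-o(K). \]
The coefficient of $K$ is a positive constant, by the choice of $\beta$ and $t_0$. This contradicts~\eqref{eq:zero}, so Case~2 is impossible as well, and the theorem is proved.
\end{proof}

\end{document}
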